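\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\kappa=\varkappa
\let\eps=\varepsilon
\let\phi=\varphi
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathsf{H}}
\def\Jet{{\mathcal J}}
\def\OO{\mathrm{O}}
\def\pos{\mathrel{\prec\!\!\prec}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\aftersubsec}{\hfill\nopagebreak\par\smallskip\noindent}

\title{D\'ej\`a vu links by direct computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two disjoint Legendrians form a d\'ej\`a vu link when the first can be moved to the
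second by a positive isotopy, but never by an embedded one. Nemirovski found such links
in the isotopy class of the zero section of the one-jet bundle of any closed manifold.
We obtain them from the flow of the harmonic oscillator and detect them by a count
modulo two. His full criterion, which also covers smoothly trivial links, is derived
from one explicit formula and finite-dimensional Morse theory.
\end{abstract}

\maketitle

\section{Introduction and overview}
Consider a manifold $Y$ with a contact form $\alpha$ and an isotopy
$\Lambda_t=\iota(L\times\{t\})$, $t\in[0,1]$, of closed connected Legendrians in~$Y$.
The isotopy is {\it positive\/} if $\alpha(\p_t\iota)>0$ everywhere, and it is
{\it embedded\/} if $\iota$ embeds $L\times[0,1]$ into~$Y$. We write
$\Lambda\pos\Lambda'$ when some positive isotopy leads from $\Lambda$ to~$\Lambda'$.

\begin{df}[Nemirovski~\cite{Ne}]
A pair $(\Lambda,\Lambda')$ of disjoint Legendrians is a {\it d\'ej\`a vu link\/} if
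$\Lambda\pos\Lambda'$ but none of the positive isotopies from $\Lambda$ to $\Lambda'$
is embedded.
\end{df}

The name comes from relativity. When the skies of two events are linked in this way,
an observer travelling from one event to the other has to meet some light ray twice,
see~\cite[\S 4.2]{Ne}.

From now on, $L$ is a closed connected manifold of dimension $n\ge 1$, and
$Y=\Jet^1(L)$ is its one-jet bundle, with $\alpha=du-p\,dq$ and zero section~$\OO$.
A {\it critical point\/} of a Legendrian is a point where it meets $\{p=0\}$, and the
$u$-coordinate of that point is its {\it critical value}. Our aim is a simpler
proof of the main result of~\cite{Ne}, which we state as follows.

\begin{mainthm}
\label{Main}
For every $L$ and every integer $\kappa\ge 1$, there is a Legendrian
$\Lambda\subset\Jet^1(L)$ such that
\begin{itemize}
\item[(a)] $\OO\pos\Lambda$;
\item[(b)] $\Lambda$ has exactly $\kappa$ critical points in $\{u\le 0\}$, all of them
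transverse and with one and the same negative critical value.
\end{itemize}
Moreover, $(\OO,\Lambda)$ is a d\'ej\`a vu link for every Legendrian $\Lambda$
satisfying {\rm (a)} and\/~{\rm (b)}.
\end{mainthm}

In~\cite[\S\S 3.3--3.4]{Ne}, examples are first drawn in $\Jet^1(\R)$ and then carried to
$\Jet^1(L)$ by Legendrian suspension and completion. The second assertion is stated
there for these suspensions \cite[Proposition~3.4]{Ne}, cf.\ Remark~\ref{Susp} below.
Its proof relies on Chekanov's existence theorem for generating functions
quadratic at infinity~\cite{Che}.

We construct $\Lambda$ in \S\ref{Constr}, in all dimensions at once. The flow of the
harmonic oscillator pushes a piece of $\OO$ below the level $u=0$, and adding a positive
function lifts everything except a prescribed part of the lowest sheet. For odd
$\kappa$, the second assertion is the invariance of an intersection number modulo two
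(\S\ref{Odd}), which extends the winding number argument given for $L=S^1$
in~\cite[\S 3.3]{Ne}. The existence of d\'ej\`a vu links is thus proved
in \S\S\ref{Pos}, \ref{Constr} and~\ref{Odd} with no generating functions at all.

For even $\kappa$, the link may be smoothly trivial~\cite[Example~3.6]{Ne}, so topology
alone cannot suffice. Here we keep the concluding Morse theoretic comparison
of~\cite{Ne}, but Chekanov's theorem is replaced by a direct check of
formula~\eqref{Formula}. This formula is a variant of the composition formulas of
Chaperon~\cite{Cha} and Chekanov~\cite{Che}, with the exponential map used as by
Laudenbach and Sikorav~\cite{LS}, see also~\cite{OY}. The persistence of generating
functions is therefore not new. Its proof becomes short because we stay on $L$ and ask
for no normal form at infinity. Apart from basic differential topology, we quote only
the Legendrian isotopy extension theorem and the handle attachment theorem of Morse theory.

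Two complements are not needed for Theorem~\ref{Main}. Proposition~\ref{Bars} recovers
the finite bar criterion of~\cite[Proposition~3.5]{Ne}. Example~\ref{Smooth} gives
smoothly trivial d\'ej\`a vu links over every $L$ with $n\ge 2$; in~\cite{Ne} they are
obtained over spheres with the help of Haefliger's embedding theorem.

\section{Legendrians in one-jet bundles}

\subsection{Positive isotopies}
\label{Pos}
\aftersubsec
For a function $g$ on $L$, let $\Lambda+j^1(g)$ be the image of $\Lambda$ under the
map $(q,p,u)\mapsto(q,p+dg,u+g)$, which preserves~$\alpha$.

\begin{lem}
\label{Basic}
Let $\{\Lambda_t\}$ be a positive isotopy with $\Lambda_0=\OO$.
\begin{itemize}
\item[(i)] The isotopy $\{\Lambda_t+j^1(tg)\}$ is positive for every $g\ge 0$.
\item[(ii)] $\Lambda_\eps\subset\{u>0\}$ for all sufficiently small $\eps>0$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the function $\alpha(\p_t\iota)$ increases by~$g$. For (ii), note that $u=0$ and
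$p=0$ at $t=0$, so that $\p_t(u\circ\iota)=\alpha(\p_t\iota)>0$ there, and use the
compactness of~$L$.
\end{proof}

\subsection{A formula for generating functions}
\label{Gen}
\aftersubsec
A smooth function $S=S(q,\xi)$ on $L\times\R^N$ {\it generates\/} $\Lambda$ if zero is a
regular value of the fibre derivative $S_\xi$ and the map $i_S(q,\xi)=(q,S_q,S)$ is a
diffeomorphism from $\Sigma_S=\{S_\xi=0\}$ onto~$\Lambda$. In that case, $i_S$ matches the
critical points and critical values of $S$ with those of $\Lambda$, and its differential
maps the kernel of the Hessian of $S$ onto $T\Lambda\cap T\{p=0\}$.

\begin{df}
A smooth family of functions $S_t$, $t\in[0,1]$, on $L\times\R^N$ is {\it admissible\/} if
$\p_tS_t$ is bounded and $|\p_\xi S_t|\to\infty$ as $|\xi|\to\infty$, uniformly in $q$
and~$t$. A single function is regarded as a constant family.
\end{df}

For instance, $\OO$ is generated by the admissible function $S=0$ with $N=0$.

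\begin{lem}
\label{Step}
Let $\phi_t$, $t\in[0,1]$, be a smooth family of contactomorphisms of $\Jet^1(L)$ that are
supported in a compact set $K$ and sufficiently $C^1$-close to the identity, the
required closeness depending only on~$K$. If $\{\Lambda_t\}$ is generated by an
admissible family, then so is $\{\phi_t(\Lambda_t)\}$.
\end{lem}

\begin{proof}
The construction will be smooth in $t$, and we omit $t$ from the notation. We have
$\phi^*\alpha=\lambda\alpha$, where $\lambda>0$ and $\lambda=1$ outside~$K$. Embed $L$ in
some $\R^m$ and identify $T^*L$ with $TL$ by the induced metric.

\smallskip\noindent
{\it A function describing $\phi$.}
For $x=(q,p,u)$, write $\phi(x)=(Q,P,U)$. Let $V\in T_QL$ be the short vector with
$\exp_QV=q$, and let $Z\in T^*_QL$ be the pull-back of $p$ by the differential of
$\exp_Q$ at~$V$. Put
$$
\psi(x)=(Q,Z,w),\qquad w=u-Z\cdot V.
$$
The point $\psi(x)\in\Jet^1(L)$ is a smooth function of the pair $(x,\phi(x))$ and equals $x$ when
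$\phi(x)=x$. So $\psi$ is $C^1$-close to the identity and is the identity outside $K$, which
makes it a diffeomorphism. Define $G=G(Q,z,w)$ on $\Jet^1(L)$ by $G=U\circ\psi^{-1}$.
Note that $G=w$ outside~$K$.

We compute in a local orthonormal frame of $TL$, in which $\exp_Qv=e(Q,v)$ with $v\in\R^n$.
Since $q=e(Q,V)$ and $Z=p\,e_v(Q,V)$,
$$
\alpha=du-Z\cdot dV-p\,e_Q\,dQ=dw+V\cdot dZ-p\,e_Q\,dQ.
$$
The identity $dU=P\,dQ+\lambda\alpha$ now says that, at the point $\psi(x)$,
\begin{equation}
\label{DG}
G_w=\lambda,\qquad G_z=\lambda V,\qquad G_Q=P-\lambda\,p\,e_Q(Q,V).
\end{equation}

\smallskip\noindent
{\it The formula.}
Let $S$ generate $\Lambda$. Introduce fibre variables $\eta,\zeta\in\R^m$, denote their
orthogonal projections to $T_QL$ by $z$ and $v$, and set
\begin{equation}
\label{Formula}
W(Q,\xi,\eta,\zeta)=G\bigl(Q,\;z,\;S(\exp_Qv,\xi)-\eta\cdot\zeta\bigr).
\end{equation}
We claim that $W$ generates $\phi(\Lambda)$. The claim is not affected by a fibrewise orthogonal
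change of variables, so we complete our frame to an orthonormal frame of $\R^m$ and write
$\eta=(z,z')$ and $\zeta=(v,v')$. Let $w$ be the last argument of $G$
in~\eqref{Formula}, and let $x=(q,p,u)=\psi^{-1}(Q,z,w)$. With $V=V(x)$, this means that
\begin{equation}
\label{X}
q=e(Q,V),\qquad z=p\,e_v(Q,V),\qquad u=w+z\cdot V.
\end{equation}
By~\eqref{DG}, the derivative of $W$ in the fibre variables $(\xi,v,z,v',z')$ is
\begin{equation}
\label{DW}
\lambda(x)\,\bigl(S_\xi,\ \ S_q\,e_v(Q,v)-z,\ \ V-v,\ \ -z',\ \ -v'\bigr),
\end{equation}
where the derivatives of $S$ are taken at $(e(Q,v),\xi)$.

Suppose that~\eqref{DW} vanishes. Then $v=V$ and $v'=z'=0$, and the three
equations~\eqref{X} give $q=e(Q,v)$, $p=S_q$ and $u=S$, because $e_v(Q,V)$ is invertible.
Thus $(q,\xi)\in\Sigma_S$ and $x=i_S(q,\xi)$. Conversely, given $(q,\xi)\in\Sigma_S$, put
$x=i_S(q,\xi)$. Then $Q=Q(x)$, $v=V(x)$, $z=Z(x)$, $v'=z'=0$ is a zero of~\eqref{DW}.
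These two smooth maps between $\Sigma_W$ and $\Sigma_S$ are inverse to each other.
On $\Sigma_W$, we have $W=U$ and, by~\eqref{DG},
$$
W_Q=G_Q+\lambda\,S_q\,e_Q=P.
$$
Hence $i_W=\phi\circ i_S$.

To see that zero is a regular value, take a vector in the kernel of the differential
of~\eqref{DW} at a point of~$\Sigma_W$. The deductions just made also hold to first order.
They show that the induced variation of $(q,\xi)$ is tangent to $\Sigma_S$ and determines
the variation of $x$, hence those of $Q$, $v$ and $z$, while $v'$ and $z'$ do not vary.
So the kernel has dimension at most $n$, and the differential is surjective.

\smallskip\noindent
{\it Admissibility.}
The derivative $\p_tW=\p_tG+\lambda\,\p_tS$ is bounded because $\p_tG$ is supported in~$K$.
The functions $\lambda^{\pm1}$ and $V$ are bounded as well. A bound on~\eqref{DW} therefore
bounds $\xi$, $v$, $v'$ and $z'$. Its second component then bounds~$z$.
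\end{proof}

\begin{prop}
\label{Family}
If $\{\Lambda_t\}$ is a Legendrian isotopy and $\Lambda_0$ is generated by an admissible
function, then $\{\Lambda_t\}$ is generated by an admissible family.
\end{prop}

\begin{proof}
By the isotopy extension theorem~\cite[Theorem~2.6.2]{Ge}, $\Lambda_t=\Phi_t(\Lambda_0)$
for a compactly supported contact isotopy $\Phi_t$ starting at the identity. For a large
integer $k$, apply Lemma~\ref{Step} successively to the families
$\Phi_{jt/k}\circ\Phi_{(j-1)t/k}^{-1}$, $j=1,\dots,k$.
\end{proof}

\subsection{Sublevel sets}
\label{Sub}
\aftersubsec
The gradient of an admissible function $S$ tends to infinity at infinity. So its critical
set is compact, it satisfies the Palais--Smale condition, and Morse theory applies.
Write $S^a=\{S<a\}$ and, for coefficients in a field, set
$$
\HH(S)=\HH_*(S^0,S^{-C}),
$$
where $-C<0$ is any number below all critical values. Clearly $\HH(S)=0$ if all critical
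values are positive.

Suppose instead that the critical points in $\{S\le0\}$ lie on a single negative level and form
a closed submanifold $M$ whose tangent spaces are the kernels of the Hessian. The handle
attachment theorem says that $S^0$ is obtained from $S^{-C}$, up to homotopy, by attaching
disc bundles over the components of $M$ along their boundaries~\cite{Bo,Wa}. With
coefficients in $\Z/2$ and gradings ignored, it follows that
\begin{equation}
\label{Morse}
\HH(S)\cong\HH_*(M).
\end{equation}
For Theorem~\ref{Main}, only the case of a finite set $M$ is needed, cf.~\cite[\S 3]{Mi}.

\begin{lem}
\label{Deform}
If $S_t$ is an admissible family and zero is never a critical value, then
$\HH(S_0)\cong\HH(S_1)$.
\end{lem}

\begin{proof}
The critical values of all the $S_t$ form a compact set $A\not\ni0$. Take $-C<0$ below $A$ and a
bump function $b$, compactly supported in $\R\setminus A$, that equals $1$ near $0$ and~$-C$.
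Where $b(S_t)\ne0$, the norm of $\nabla S_t$ is bounded away from zero. Hence the vector field
$-b(S_t)\,\p_tS_t\,\nabla S_t/|\nabla S_t|^2$ is bounded, and its flow exists for
$t\in[0,1]$. Along this flow, $\frac{d}{dt}S_t=(1-b(S_t))\,\p_tS_t$. So the levels $0$ and
$-C$ are preserved, and $(S_0^0,S_0^{-C})$ is carried onto $(S_1^0,S_1^{-C})$.
\end{proof}

\section{Construction and detection of d\'ej\`a vu links}

\subsection{Prescribing the part below zero}
\label{Constr}
\aftersubsec
We first make one sheet of a Legendrian negative and then give it any shape we like.

\begin{lem}
\label{Sheet}
There are a Legendrian $\Gamma$ with $\OO\pos\Gamma$ and an open ball $B\subset L$ over which
$\Gamma$ is the union of the one-jets of functions $f_1<\dots<f_k$ with $f_1<0$.
\end{lem}

\begin{proof}
Choose a chart $q\in\R^n$ on $L$. Let $H$ be a positive function on $T^*L$ that is constant
outside a compact set and equals $1+\frac12(|q|^2+|p|^2)$ for $|q|^2+|p|^2\le16$. The vector field
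$$
\dot q=-H_p,\qquad \dot p=H_q,\qquad \dot u=H-p\,H_p
$$
is complete and preserves $\alpha$, and the value of $\alpha$ on it is $H>0$. Its flow therefore moves
$\OO$ positively. For $|a|<4$, the trajectory of $(a,0,0)$ is
$$
\bigl(a\cos t,\ a\sin t,\ t+\tfrac14|a|^2\sin2t\bigr).
$$
So the image $\Gamma$ of $\OO$ at time $3\pi/4$ contains the one-jet of
$\frac{3\pi}{4}-\frac12|q|^2$ over $\{|q|^2<8\}$. This function is negative on the shell $\{5<|q|^2<8\}$.

By Sard's theorem, the shell contains a ball over which $\Gamma\to L$ is a finite covering.
Its sheets are disjoint one-jets $j^1(f_i)$, so zero is a regular value of $f_i-f_j$ for
$i\ne j$. Let $B$ be a smaller ball that misses the hypersurfaces $\{f_i=f_j\}$, and number
the sheets in increasing order.
\end{proof}

\begin{prop}
\label{Prescribe}
Let $F$ be a smooth function on $L$ with $\{F\le0\}\subset B$. For every sufficiently small $\delta>0$,
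there is a Legendrian $\Lambda$ with $\OO\pos\Lambda$ that coincides with $j^1(\delta F)$
in $\{u\le0\}$.
\end{prop}

\begin{proof}
Take $\beta:L\to[0,1]$ vanishing near $\{F\le0\}$ and such that $1-\beta$ has compact support
in~$B$. If $\delta$ is small, then on that support $\delta F>f_1$ and $\delta F>f_1-f_i$ for $i\ge2$.
Choose a constant $R>\max_\Gamma|u|$ and put
$$
g=(1-\beta)(\delta F-f_1)+\beta R,\qquad \Lambda=\Gamma+j^1(g).
$$
Since $g>0$, Lemma~\ref{Basic}(i) gives $\OO\pos\Lambda$. Over the set $\{\beta=1\}$, the
Legendrian $\Lambda$ lies in $\{u>0\}$. Elsewhere its sheets are the one-jets of
$$
f_i+g=(1-\beta)(\delta F+f_i-f_1)+\beta(R+f_i).
$$
This function is positive unless $i=1$ and $F\le0$, and near such points it equals $\delta F$.
\end{proof}

To obtain (a) and (b), let $F=|q-q_j|^2-r^2$ on $\kappa$ disjoint closed balls
$\{|q-q_j|\le r\}\subset B$, and let $F>0$ elsewhere. The critical points of $\Lambda$ in
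$\{u\le0\}$ lie over the centres $q_j$, are transverse, and have the critical value $-\delta r^2$.
This proves the first assertion of Theorem~\ref{Main}.

\subsection{D\'ej\`a vu by parity}
\label{Odd}
\aftersubsec
Let $\Lambda$ satisfy (a) and (b). It is disjoint from $\OO$, since zero is not a critical
value. Suppose that $\{\Lambda_t\}$ is an embedded positive isotopy from $\OO$ to~$\Lambda$.
Then, for a small $\eps>0$, Lemma~\ref{Basic}(ii) gives
\begin{equation}
\label{Avoid}
\Lambda_\eps\subset\{u>0\}\qquad\text{and}\qquad
\Lambda_t\cap\OO=\varnothing\ \text{ for all } t\in[\eps,1].
\end{equation}

The set $D=\{p=0,\ u\le0\}$ is a properly embedded $(n+1)$-manifold with boundary~$\OO$.
By~\eqref{Avoid}, the intersection number of $\Lambda_t$ with $D$ modulo two is constant
on $[\eps,1]$. It equals $0$ for $t=\eps$ and $\kappa$ for $t=1$. This is a contradiction
when $\kappa$ is odd. In particular, d\'ej\`a vu links exist in the isotopy class of $\OO$ for every~$L$.

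\subsection{D\'ej\`a vu by Morse theory}
\label{General}
\aftersubsec
Recall that two submanifolds meet {\it cleanly\/} if their intersection is a submanifold whose
tangent spaces are the intersections of theirs. The following statement
contains the second assertion of Theorem~\ref{Main} for all~$\kappa$.

\begin{prop}
\label{Clean}
Let $\OO\pos\Lambda$. Suppose that $M=\Lambda\cap D$ is non-empty and lies on a single negative
level of $u$, and that $\Lambda$ meets $\{p=0\}$ cleanly along~$M$. Then $(\OO,\Lambda)$ is a
d\'ej\`a vu link.
\end{prop}

\begin{proof}
Otherwise there is an isotopy from $\OO$ to $\Lambda$ satisfying~\eqref{Avoid}. By
Proposition~\ref{Family}, it is generated by an admissible family~$W_t$. All critical values
of $W_\eps$ are positive, so $\HH(W_\eps)=0$. Zero is not a critical value of $W_t$ for
$t\ge\eps$, so $\HH(W_1)=0$ by Lemma~\ref{Deform}. But $\HH(W_1)\cong\HH_*(M;\Z/2)\ne0$
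by~\eqref{Morse}.
\end{proof}

Theorem~\ref{Main} is now proved.

\begin{rem}[Suspensions]
\label{Susp}
The Legendrians of~\cite[Proposition~3.4]{Ne} are set up so as to satisfy (a) and~(b). Here is
why. One starts with a curve $\Gamma_0\subset\Jet^1(\R)$ that has these properties and is the
one-jet of a positive function outside a compact set. It is part of a positive isotopy $\Gamma_t$,
$-1\le t\le1$, from $\OO$ to the one-jet of a positive constant. Parametrise this isotopy by
$(q,p,u)(s,t)$ and put $h=u_t-p\,q_t>0$. Its suspension by a function $\theta(x)$ on $\R^{n-1}$
consists of the points $(q,x;\,p,h\,d\theta;\,u)$ with $t=\theta(x)$.

The function used in~\cite{Ne} takes values in $[0,1]$, equals $|x|^2$ near the origin and $1$ near
infinity, and has no other critical points in $\{\theta<1\}$. So the critical points in $\{u\le0\}$
are those of $\Gamma_0$, placed over $x=0$. They are transverse, because the Jacobi matrix of
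$(p,h\,d\theta)$ there is $\mathrm{diag}(p_s,2h\,\mathrm{Id})$. The suspensions by $r\theta+r-1$,
$0\le r\le1$, form a positive isotopy starting at~$\OO$. To transfer it to $L$, cut it off far
from the origin and add $j^1(rg)$, where $g\ge0$ vanishes on a large ball and is large wherever the
cut-off acts. The isotopy stays positive, and its end acquires no new critical points in $\{u\le0\}$.
\end{rem}

\subsection{Finite bars and smoothly trivial links}
\label{Compl}
\aftersubsec
A function quadratic at infinity is admissible. If it is Morse and zero is a regular value,
then $\dim\HH(S)$ is the number of bars of its barcode that contain zero. Hence the next
result includes~\cite[Proposition~3.5]{Ne}.

\begin{prop}
\label{Bars}
Let $\OO\pos\Lambda$ and $\OO\cap\Lambda=\varnothing$. If $\Lambda$ is generated by an
admissible function $S$ with $\HH(S)\ne0$, then $(\OO,\Lambda)$ is a d\'ej\`a vu link.
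\end{prop}

\begin{proof}
Otherwise, run an isotopy satisfying~\eqref{Avoid} backwards from $\Lambda$ to $\Lambda_\eps$ and apply
Proposition~\ref{Family}, starting with~$S$. The resulting family has $\HH(W_1)=0$, and so $\HH(W_0)=0$.
At the initial time, all the contactomorphisms involved are the identity and $G=w$. Thus $W_0$
arises from $S$ by repeating the operation
$$
S\longmapsto W=S(\exp_Qv,\xi)-\eta\cdot\zeta,
$$
and it suffices to show that this operation only shifts the grading of~$\HH$.

Since $W$ is affine in $\eta$, forgetting $\eta$ maps the open set $W^a$ with convex fibres onto
$$
(S^a\times\R^m)\ \cup\ \bigl(L\times\R^N\times(\R^m\setminus0)\bigr).
$$
This map has a section, by a partition of unity, and is therefore a homotopy equivalence. Excision
and the K\"unneth formula give $\HH(W)\cong\HH(S)\otimes\HH_*(\R^m,\R^m\setminus0)$.
\end{proof}

\begin{exm}[Smoothly trivial links]
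\label{Smooth}
Let $n\ge2$ and take a round circle $M\subset B$. Choose $F$ equal to $\mathrm{dist}(q,M)^2-r^2$ on
a thin closed tube $T$ of radius $r$ around $M$ and positive elsewhere. Propositions~\ref{Prescribe}
and~\ref{Clean} produce a d\'ej\`a vu link $(\OO,\Lambda)$. We claim that $\Lambda$ is smoothly
isotopic to $j^1(1)$ in the complement of~$\OO$.

Let $\vartheta$ be the angular coordinate along $M$, and let $\rho$ be a function supported in the
interior of $T$ and positive on~$M$. On the lowest sheet of $\Lambda$, replace $p=\delta\,dF$ by
$\delta\,dF+s\rho\,d\vartheta$, $s\in[0,1]$, keeping $q$ and $u$ fixed. This is a smooth isotopy taking
place in $\{u<0\}$. As $\p_\vartheta F=0$ on $T$, the final covector has no zeros on~$T$. The resulting
submanifold thus misses $D$ and can be translated upwards as far as we please without meeting~$\OO$.
It is smoothly isotopic to $\OO$ in $\Jet^1(L)$, and a sufficiently high translate of that isotopy
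lies in $\{u>0\}$ and ends at the one-jet of a positive constant. The claim follows.
\end{exm}

\end{document}
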